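\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Jm}{J_{\mathrm{min}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short construction of double layered solutions]{A short construction of double layered solutions to the extended Fisher-Kolmogorov P.D.E.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smyrnelis' theorem that the extended Fisher-Kolmogorov system has a minimal solution in the plane joining two separated sets of minimal heteroclinics. We translate each competitor so that the primitive of a certain scalar function is smallest at the origin. This normalization survives weak limits, and forces the right behavior at both ends. It applies to the O.D.E. and to the P.D.E. alike, with no counting of transitions and no cutting and gluing.
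\end{abstract}

\maketitle

\section{Introduction and Statements}

This note is concerned with entire solutions of the extended Fisher-Kolmogorov system
\begin{equation}\label{pde}
\Delta^2u-\beta\Delta u+\nabla W(u)=0,\qquad u=u(t,x):\R^2\to\R^m,
\end{equation}
for $m\geq1$ and $\beta>0$. The hypotheses on the potential are the following:
\begin{subequations}\label{w}
\begin{gather}
W\in C^2(\R^m;[0,\infty)),\qquad \{W=0\}=\{a^-,a^+\},\qquad a^-\neq a^+,\label{w1}\\
\nabla^2W(p)\geq c\,\mathrm{Id}\ \text{ whenever } |p-a^\pm|\leq r,\ \text{ for some } r,c>0,\label{w2}\\
\liminf_{|p|\to\infty}W(p)>0.\label{w3}
\end{gather}
\end{subequations}
Throughout, $|\cdot|$ is the Euclidean norm of a vector or an array, so that $|\nabla^2u|^2=|u_{tt}|^2+2|u_{tx}|^2+|u_{xx}|^2$. The energy of \eqref{pde} is
\[
E_\Omega(u):=\int_\Omega\Big[\frac12|\nabla^2u|^2+\frac\beta2|\nabla u|^2+W(u)\Big],\qquad\Omega\subset\R^2,
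\]
and a solution $u$ is said to be \emph{minimal} when
\begin{equation}\label{minimal}
E_{\supp\phi}(u)\leq E_{\supp\phi}(u+\phi)\quad\text{for all }\phi\in C^2_0(\R^2;\R^m).
\end{equation}

Solutions independent of $t$ satisfy the O.D.E.
\begin{equation}\label{ode}
v''''-\beta v''+\nabla W(v)=0,\qquad v:\R\to\R^m,
\end{equation}
whose scalar version is a classical model of pattern formation (cf. \cite{dee,pt}). Let
\[
J_I(v):=\int_I\Big[\frac12|v''|^2+\frac\beta2|v'|^2+W(v)\Big],\qquad
A:=\big\{v\in H^2_\loc(\R;\R^m):\ v(\pm\infty)=a^\pm\big\},
\]
and $\Jm:=\inf_AJ_\R$. A \emph{minimal heteroclinic} is a $C^4$ solution $e$ of \eqref{ode} such that $(e,e',e'',e''')\to(a^\pm,0,0,0)$ at $\pm\infty$ and $J_\R(e)=\Jm$. Such orbits were constructed in \cite{ps}. We write $F$ for the set of all of them, and assume that it splits as
\begin{equation}\label{sep}
F=F^-\cup F^+,\qquad F^\pm\neq\varnothing,\qquad d(F^-,F^+)>0,
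\end{equation}
the distance $d$ being that of $L^2(\R;\R^m)$. Potentials with this property are exhibited in \cite[Lemma 2.5]{source}.

A \emph{double layered solution} joins $a^-$ to $a^+$ in the variable $x$, and $F^-$ to $F^+$ in the variable $t$. For the second order system $\Delta u=\nabla W(u)$, such solutions are due to Alama, Bronsard and Gui \cite{abg} in a symmetric setting, and to Schatzman \cite{scha} without symmetry. Condition \eqref{sep} comes from Alessio \cite{alessio}, and other constructions can be found in \cite{fusco,ms,ps2}. The fourth order result was obtained by Smyrnelis \cite{source}.

We keep the variational framework of \cite{ps2,source}. Fix a smooth map $e_0:\R\to\R^m$ with $e_0(x)=a^\pm$ for $\pm x\geq1$, and regard $\mathcal H:=e_0+L^2(\R;\R^m)$ as a Hilbert space with origin $e_0$. The \emph{effective potential} $\mathcal W:\mathcal H\to[0,\infty]$ equals $J_\R-\Jm$ on $e_0+H^2(\R;\R^m)\subset A$, and $+\infty$ elsewhere. A map $u(t,x)$ is viewed as a path $U(t):=u(t,\cdot)$ in $\mathcal H$, and one minimizes the renormalized energy
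\begin{equation}\label{ren}
\mathcal J(u):=\lim_{T\to\infty}\big[E_{S_T}(u)-2T\Jm\big],\qquad S_T:=(-T,T)\times\R,
\end{equation}
among paths going from $F^-$ to $F^+$.

The difficulty is that a minimizing sequence may travel back and forth between $F^-$ and $F^+$, so that its limit may have the wrong ends. The usual second order remedies, concatenation and reparametrization of paths, are ill suited to an energy containing $U''$. In \cite{ps,ps2,source}, the number of transitions is bounded, and a suitable cluster of transitions is then selected by induction. A related selection lemma for scalar functions, also proved by successive extractions, is due to D\"oring, Ignat and Otto \cite[Lemma 1]{dio}.

Here the translation is chosen directly, for each path separately. Set $\theta(v):=d(v,F^-)^2-d(v,F^+)^2$. Along a path from $F^-$ to $F^+$, a primitive of $\theta(U(t))$ tends to $+\infty$ at both ends. If we move one of its minimum points to the origin, then
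\[
\int_0^T\theta(U(t))\dd t\geq0\quad\text{for every }T\in\R.
\]
These inequalities pass to weak limits. They are violated by any path that ends at $F^-$, and by any path that starts at $F^+$. The same remark, with $a^\pm$ in place of $F^\pm$, gives the compactness needed for the O.D.E. In this way we prove \cite[Theorem 1.1]{source}, which reads as follows.

\begin{theorem}\label{main}
Under hypotheses \eqref{w} and \eqref{sep}, system \eqref{pde} has a minimal solution $u\in C^4(\R^2;\R^m)$ satisfying
\begin{subequations}
\begin{gather}
\lim_{t\to\pm\infty}d(u(t,\cdot),F^\pm)=0,\qquad\lim_{t\to\pm\infty}\|u_t(t,\cdot)\|_{L^2(\R;\R^m)}=0,\label{limt}\\
\lim_{x\to\pm\infty}\ \sup_{|t|\leq T}|u(t,x)-a^\pm|=0\quad\text{for every }T>0.\label{limx}
\end{gather}
\end{subequations}
\end{theorem}

The proof uses only basic properties of Sobolev spaces and interior regularity for the Laplacian. No result of \cite{ps,ps2,source} is assumed. Besides the selection of transitions, we dispense with the exponential decay of heteroclinics, the comparison maps, the expansion of $\mathcal W$ around an element of $F$, and the constraint sets used in \cite{source}.

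The properties of $\mathcal W$ and $F$ in Lemma \ref{lemF} were established in \cite{source} by a longer route, and the expansion of squares in the proof of Lemma \ref{center} (iii) is adapted from \cite[Lemma 2.4 (iv)]{source}. Starting a sum at the point where its partial sums are smallest is the familiar trick behind the cycle lemma of combinatorics (cf. \cite{dm}), and integral phase conditions are common in the numerical computation of connecting orbits (cf. \cite{beyn}). Our contribution is to use such a normalization to preserve the conditions at infinity.

\section{Properties of centered paths, of the potential $\mathcal W$ and of the sets $F^\pm$}\label{sec2}

Since the main lemma will be used both in $\R^m$ and in $\mathcal H$, we state it in a real Hilbert space $X$, with norm $\|\cdot\|$ and distance $d$. Let $Z^\pm\subset X$ be nonempty, $Z:=Z^-\cup Z^+$, and $P:X\to[0,\infty]$. Assume that
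\begin{subequations}\label{h}
\begin{gather}
\delta:=d(Z^-,Z^+)>0,\ \text{ and bounded subsets of $Z$ are precompact},\label{h1}\\
\omega(\eta):=\sup\{d(v,Z):\ P(v)\leq\eta\}\to0\ \text{ as }\eta\to0.\label{h2}
\end{gather}
\end{subequations}
Set $\theta(v):=d(v,Z^-)^2-d(v,Z^+)^2$. We call a continuous path $V:\R\to X$ a \emph{connection} if $d(V(t),Z^\pm)\to0$ as $t\to\pm\infty$. We call it \emph{centered} if
\begin{equation}\label{cen}
\int_0^T\theta(V(t))\dd t\geq0\quad\text{for every }T\in\R,
\end{equation}
where $\int_0^T=-\int_T^0$ for $T<0$. Finally, for $M>0$, let $\mathcal B_M$ be the set of paths $V$ such that $P\circ V$ is measurable and
\[
\int_\R P(V(t))\dd t\leq M,\qquad\|V(t)-V(s)\|\leq M|t-s|^{1/2}\quad\text{for all }s,t\in\R.
\]

\begin{lemma}\label{center}
Assume \eqref{h}.
\begin{itemize}
\item[(i)] Every connection $V$ has a centered translate $V(\cdot+\tau)$.
\item[(ii)] If $V\in\mathcal B_M$, then $d(V(t),Z)\to0$ as $|t|\to\infty$, and $\sup_td(V(t),Z)\leq C_M$ for a constant $C_M$ independent of $V$.
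\item[(iii)] Let $V_k,V\in\mathcal B_M$. If the $V_k$ are centered, and $V_k(t)\rightharpoonup V(t)$ for every $t$, then $V$ is a connection.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $N^\pm:=\{v:d(v,Z^\pm)\leq\delta/4\}$ are closed and disjoint, and by the triangle inequality
\begin{equation}\label{sign}
\theta\leq-\delta^2/2\ \text{ on }N^-,\qquad\theta\geq\delta^2/2\ \text{ on }N^+.
\end{equation}

(i) By \eqref{sign}, the continuous function $T\mapsto\int_0^T\theta(V(t))\dd t$ tends to $+\infty$ as $T\to\pm\infty$. Take for $\tau$ a point where it attains its minimum.

(ii) Every interval $[t,t+h]$ contains a point at which $P(V)$ does not exceed its mean over that interval. Hence
\[
d(V(t),Z)\leq M\sqrt h+\omega\Big(\frac1h\int_t^{t+h}P(V(s))\dd s\Big).
\]
For the first claim, let $|t|\to\infty$ and then $h\to0$. For the second, fix $h$ so large that $\omega(M/h)\leq1$.

(iii) We first check that $v_k\rightharpoonup v$ implies $\theta(v_k)\to\theta(v)$. As $\{v_k\}$ is bounded, there is a ball $B$ such that the distances from $v$ and from all the $v_k$ to $Z^\pm$ equal their distances to $Z^\pm\cap B$. In the identity
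\[
\|v_k-z\|^2=\|v-z\|^2+\|v_k-v\|^2+2\langle v_k-v,v-z\rangle,
\]
the last term tends to $0$ uniformly for $z$ in the precompact set $Z\cap B$. Therefore
\[
d(v_k,Z^\pm)^2=d(v,Z^\pm)^2+\|v_k-v\|^2+o(1),
\]
and subtracting these two relations gives $\theta(v_k)\to\theta(v)$.

The sequence $V_k(0)$ is bounded, so the functions $\theta(V_k)$ are uniformly bounded on bounded intervals. By dominated convergence, $V$ is centered. By (ii) and continuity, $V(t)$ stays in a single one of the sets $N^\pm$ for all large $t$. If this set were $N^-$, the integral in \eqref{cen} would tend to $-\infty$ as $T\to+\infty$. So it is $N^+$, and $d(V(t),Z^+)=d(V(t),Z)\to0$ as $t\to+\infty$. Likewise, if $V$ stayed in $N^+$ near $-\infty$, the integral would tend to $-\infty$ as $T\to-\infty$. Thus $d(V(t),Z^-)\to0$ as $t\to-\infty$.
\end{proof}

Our first application is to $X=\R^m$, $Z^\pm=\{a^\pm\}$ and $P=W$. Here \eqref{h} follows from \eqref{w1} and \eqref{w3}, and every $v\in A$ is a connection. Taylor's formula and \eqref{w2} give a constant $C$ such that
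\begin{equation}\label{quad}
\frac c2|p-a^\pm|^2\leq W(p)\leq C|p-a^\pm|^2,\qquad|\nabla W(p)|\leq C|p-a^\pm|,\qquad\text{for }|p-a^\pm|\leq r.
\end{equation}
In particular, $\{v\in A:J_\R(v)<\infty\}=e_0+H^2(\R;\R^m)$. Note also that every minimizer $e$ of $J_\R$ in $A$ belongs to $F$. Indeed, $e$ solves \eqref{ode} weakly, so $e''''=\beta e''-\nabla W(e)\in L^2$ and $e-e_0\in H^4$. Hence $e-e_0$ and its first three derivatives are continuous and vanish at infinity, and $e\in C^4$ by the equation.

\begin{lemma}\label{compact}
Assume \eqref{w}, and let $v_k\in\mathcal H$ satisfy $\mathcal W(v_k)\to0$. Suppose either that the paths $v_k:\R\to\R^m$ are centered, or that $\{v_k\}$ is bounded in $\mathcal H$. Then a subsequence converges strongly in $\mathcal H$ to an element of $F$.
\end{lemma}

\begin{proof}
We may assume that $J_\R(v_k)\leq\Jm+1$. By the Cauchy-Schwarz inequality, all maps obeying this bound lie in one set $\mathcal B_M$, so $v_k(0)$ is bounded by Lemma \ref{center} (ii). Moreover, $v_k'$ and $v_k''$ are bounded in $L^2$. Along a subsequence, $v_k$ therefore converges to a map $e$, locally uniformly and weakly in $H^2_\loc$, and
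\begin{equation}\label{lsc}
J_{[-R,R]}(e)\leq\liminf_{k\to\infty}J_{[-R,R]}(v_k)\quad\text{for every }R>0.
\end{equation}
Thus $J_\R(e)\leq\Jm$. Furthermore $e\in A$: in the first case by Lemma \ref{center} (iii), and in the second because $e-e_0\in L^2$ by Fatou's lemma, while $e'\in L^2$. Hence $e\in F$.

It remains to control $v_k-e$ on $I_R:=\{|x|>R\}$. We claim that for $v\in A$ and $R\geq1$,
\begin{equation}\label{tail}
J_{I_R}(v)<\frac{\sqrt{\beta c}}2\,r^2\quad\Longrightarrow\quad\int_{I_R}|v-e_0|^2\leq\frac2c\,J_{I_R}(v).
\end{equation}
By \eqref{quad}, it suffices to see that $|v-e_0|<r$ on $I_R$. If this fails, say on $(R,\infty)$, let $y>R$ be the last point at which $|v-a^+|=r$. Then \eqref{quad} applies on $[y,\infty)$, and we get the contradiction
\[
J_{I_R}(v)\geq\int_y^\infty\Big[\frac\beta2|v'|^2+\frac c2|v-a^+|^2\Big]\geq\sqrt{\beta c}\,\Big|\int_y^\infty v'\cdot(v-a^+)\Big|=\frac{\sqrt{\beta c}}2\,r^2.
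\]

Since $J_\R(v_k)\to J_\R(e)$, \eqref{lsc} yields $\limsup_kJ_{I_R}(v_k)\leq J_{I_R}(e)$. So if $R$ is large, \eqref{tail} applies to $e$, and to $v_k$ for large $k$. As $v_k\to e$ uniformly on $[-R,R]$, we obtain
\[
\limsup_{k\to\infty}\int_\R|v_k-e|^2\leq\frac8c\,J_{I_R}(e).
\]
The right hand side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{lemma}\label{lemF}
Assume \eqref{w} and \eqref{sep}.
\begin{itemize}
\item[(i)] Hypotheses \eqref{h} hold for $X=\mathcal H$, $Z^\pm=F^\pm$ and $P=\mathcal W$.
\item[(ii)] For some $\gamma>0$, every $e\in F$ has a translate within distance $\gamma$ of $e_0$.
\item[(iii)] Each of the sets $F^\pm$ is invariant under translations in $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Translations in $x$ are isometries of $\mathcal H$ preserving $\mathcal W$ and $F$, and by Lemma \ref{center} (i) every element of $A$ has a centered translate.

(i) Bounded subsets of $F$ are precompact by Lemma \ref{compact}. If \eqref{h2} failed, there would be a sequence with $\mathcal W(v_k)\to0$ and $\inf_kd(v_k,F)>0$. Its centered translates would contradict Lemma \ref{compact}.

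(ii) By Lemma \ref{compact}, the centered elements of $F$ form a precompact, hence bounded, set.

(iii) For $e\in F$, the curve $\xi\mapsto e(\cdot-\xi)$ is continuous in $\mathcal H$ and lies in $F$. By \eqref{sep}, it cannot meet both $F^-$ and $F^+$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on, connections, centered paths and the sets $\mathcal B_M$ refer to $X=\mathcal H$, $Z^\pm=F^\pm$ and $P=\mathcal W$, and $\|\cdot\|$ is the norm of $L^2(\R;\R^m)$. We regard $e_0$ as a function of $(t,x)$ independent of $t$, and set
\[
\mathcal X:=\{u:\R^2\to\R^m:\ u-e_0\in H^2(S_T;\R^m)\text{ for every }T>0\}.
\]
By the Sobolev embedding, every $u\in\mathcal X$ belongs to $C^{0,1/2}_\loc$, and
\[
\sup_{|t|\leq T}|u(t,x)-e_0(x)|\leq C(T)\,\|u-e_0\|_{H^2((-T,T)\times(x,x+1))}\to0\quad\text{as }|x|\to\infty.
\]
So \eqref{limx} holds for all $u\in\mathcal X$, and $E_{S_T}(u)<\infty$ by \eqref{quad}.

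If $g\in H^1(S_T;\R^m)$ for every $T$, then for $s<t$ its traces satisfy
\begin{equation}\label{trace}
\|g(t,\cdot)\|^2\leq2\int_{(t,t+1)\times\R}\big(|g|^2+|g_t|^2\big),\qquad
\|g(t,\cdot)-g(s,\cdot)\|^2\leq(t-s)\int_{(s,t)\times\R}|g_t|^2.
\end{equation}
These are the usual inequalities for $H^1$ functions of $t$, integrated in $x$. Taking $g=u-e_0$, we see that each $u\in\mathcal X$ defines a continuous path $U(t):=u(t,\cdot)$ in $\mathcal H$. For a.e. $t$ we have $U(t)\in e_0+H^2$, with derivatives $u_x(t,\cdot)$ and $u_{xx}(t,\cdot)$. By Fubini's theorem,
\begin{equation}\label{split}
E_{S_T}(u)-2T\Jm=\int_{S_T}\Big[\frac12|u_{tt}|^2+|u_{tx}|^2+\frac\beta2|u_t|^2\Big]+\int_{-T}^T\mathcal W(U(t))\dd t.
\end{equation}
This quantity is nonnegative and nondecreasing in $T$. Thus the limit $\mathcal J(u)\in[0,\infty]$ in \eqref{ren} exists, and is a supremum. We shall minimize $\mathcal J$ in the class
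\[
\mathcal A:=\{u\in\mathcal X:\ U\text{ is a connection}\}.
\]

\begin{proof}[Existence of a minimizer]
Pick $e^\pm\in F^\pm$ and a smooth function $\chi$ equal to $0$ for $t\leq-1$ and to $1$ for $t\geq1$. The map $(1-\chi(t))e^-(x)+\chi(t)e^+(x)$ belongs to $\mathcal A$, and for this map the integrands on the right of \eqref{split} vanish when $|t|>1$. Hence $\mu:=\inf_{\mathcal A}\mathcal J<\infty$. By \eqref{trace} and \eqref{split}, there is $M$ such that $U\in\mathcal B_M$ whenever $u\in\mathcal X$ and $\mathcal J(u)\leq\mu+1$.

Let $u_k\in\mathcal A$ satisfy $\mu+1\geq\mathcal J(u_k)\to\mu$. Translations in $t$ and in $x$ preserve $\mathcal J$ and, by Lemma \ref{lemF} (iii), the class $\mathcal A$. We first translate in $t$, so that each $U_k$ is centered (Lemma \ref{center} (i)). By Lemma \ref{center} (ii), we have $d(U_k(0),F)\leq C_M$. By Lemma \ref{lemF} (ii), we can then translate in $x$ so that
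\[
\|U_k(0)-e_0\|\leq C_M+\gamma+1.
\]
The second translation leaves $\theta$ unchanged, by Lemma \ref{lemF} (iii), so $U_k$ is still centered.

Now $u_k-e_0$ is bounded in $H^2(S_T)$ for every $T$. Indeed, $\|U_k(t)-e_0\|\leq C_M+\gamma+1+M|t|^{1/2}$, and the derivatives are controlled by $E_{S_T}(u_k)\leq\mu+1+2T\Jm$. By a diagonal extraction and the Rellich theorem, there is $u\in\mathcal X$ such that $u_k-u\rightharpoonup0$ in every $H^2(S_T)$, and $u_k\to u$ a.e. Weak lower semicontinuity of the quadratic terms, and Fatou's lemma for the potential term, give
\[
E_{S_T}(u)-2T\Jm\leq\liminf_{k\to\infty}\big[E_{S_T}(u_k)-2T\Jm\big]\leq\lim_{k\to\infty}\mathcal J(u_k)=\mu\quad\text{for every }T>0.
\]
Hence $\mathcal J(u)\leq\mu$, and $U\in\mathcal B_M$. The traces are bounded linear maps by \eqref{trace}, so $U_k(t)\rightharpoonup U(t)$ in $\mathcal H$ for every $t$. By Lemma \ref{center} (iii), $U$ is a connection. That is, $u\in\mathcal A$ and $\mathcal J(u)=\mu$.
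\end{proof}

\begin{proof}[The minimizer is a double layered solution]
Let $\phi\in C^2_0(\R^2;\R^m)$. Then $u+\phi\in\mathcal A$, and by \eqref{ren},
\[
0\leq\mathcal J(u+\phi)-\mathcal J(u)=E_{\supp\phi}(u+\phi)-E_{\supp\phi}(u).
\]
This is \eqref{minimal}. Since $u$ is locally bounded, we may differentiate $E_{\supp\phi}(u+\lambda\phi)$ at $\lambda=0$, and we find that $u$ solves \eqref{pde} in the sense of distributions.

Recall that a distribution whose Laplacian belongs to $C^{j,1/2}_\loc$, with $j\geq0$, belongs to $C^{j+2,1/2}_\loc$ (Weyl's lemma and Schauder theory, cf. \cite[Ch. 2, 4 and 6]{gt}). The map $w:=\Delta u-\beta u$ satisfies $\Delta w=-\nabla W(u)\in C^{0,1/2}_\loc$, so $w\in C^{2,1/2}_\loc$. Applying the same fact twice to $\Delta u=w+\beta u$, we get $u\in C^{4,1/2}_\loc$.

The limit \eqref{limx} and the first limit in \eqref{limt} hold because $u\in\mathcal A$. Finally, $u_t,u_{tt}\in L^2(\R^2;\R^m)$ by \eqref{split}. The first inequality in \eqref{trace}, with $g=u_t$, then shows that $\|u_t(t,\cdot)\|\to0$ as $t\to\pm\infty$.
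\end{proof}

\end{document}
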